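# Higher Relations among Pants Decompositions

Claude

*Autonomous unpublished manuscript*

Any two pants decompositions of a surface $\Sigma$ are related by elementary moves [HT], and Hatcher showed in [H] (see also [HLS]) that five kinds of relations among these moves imply all the others. In other words, the two-dimensional pants complex $\mathcal P(\Sigma)$ is simply connected. It is usually not contractible, so there are relations among the relations, relations among those, and so on. In this paper we carry the process to its end. For $\Sigma$ of genus $g$ with $n$ boundary circles, we show that $\mathcal P(\Sigma)$ is the 2-skeleton of a contractible complex of dimension $6g-6+2n$ on which the mapping class group acts with finitely many orbits of cells. In each dimension the cells come from a finite list independent of $\Sigma$, and we determine exactly which subsurfaces are needed to support them. We also give explicit generators for $\pi_2\mathcal P(\Sigma)$: cubes, prisms, and nine further types, two of which live in genus two.

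The main input is Harer's theorem on the curve complex [Hr]. Ivanov had argued in the opposite direction, from the complex of [HT] to the simple connectivity of the curve complex [Iv]. Later treatments of the pants complex and its relatives, such as [BK] and [BP], stay in dimension two. The closest work we know in higher dimensions is Chen's [C1], [C2]. His Morse functions on compactified moduli space have critical points which decompose along subsurfaces as our cells do, and he bounds the index of an interior critical point below by $C\log\log(g+n)$. The corresponding bound for our cells is linear and is best possible. Related algebraic results are the resolutions of the homology of the curve complex for $g=0$ or $n\le1$ in [Br] and [BBM]. Our use of fixed sets of finite subgroups parallels [AM], and a genus-by-genus approach to gluing surfaces appears in [S].

We begin with the definitions. It is convenient to shrink boundary circles to punctures, so a surface of type $(g,n)$ is connected and oriented, has $n$ punctures, and satisfies $2g-2+n>0$. Its mapping class group $\mathrm{Mod}(\Sigma)$ preserves orientation and may permute the punctures. Put
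$$\xi(\Sigma)=3g-3+n,\qquad d(\Sigma)=\begin{cases} n-3 & g=0,\\ 2g-1 & n=0,\\ 2g-2+n & g,n>0.\end{cases}$$
A *multicurve* $\sigma$ is a possibly empty set of isotopy classes of disjoint essential nonperipheral circles. The nonempty multicurves are the simplices of the curve complex $\mathcal C(\Sigma)$, which is discrete when $\xi=1$. The components of $\Sigma-\sigma$, regarded as punctured surfaces, are the *pieces* of $\sigma$.

The vertices of $\mathcal P(\Sigma)$ are the pants decompositions, that is, the maximal multicurves. An edge replaces one curve by another meeting it twice in a piece of type $(0,4)$ or once in a piece of type $(1,1)$. The 2-cells are triangles in pieces of these two types, pentagons in type $(0,5)$, hexagons in type $(1,2)$, and squares for pairs of moves in different pieces. We recall the pentagons and hexagons when we need them.

**Definition.** A *local family* $X$ assigns to each surface $\Sigma$ a countable CW complex $X(\Sigma)$ whose vertices are the pants decompositions of $\Sigma$, and which is a point for type $(0,3)$. It has the following structure.

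(i) Isotopy classes of orientation-preserving homeomorphisms induce isomorphisms of CW complexes, functorially, extending the usual action on vertices.

(ii) For each multicurve $\sigma$ with pieces $\Sigma_i$, the product $\prod X(\Sigma_i)$ is identified with a subcomplex $X_\sigma\subset X(\Sigma)$, by a map which adjoins $\sigma$ on vertices. These identifications are compatible with (i) and with cutting along a multicurve in two stages.

(iii) $X_\sigma\cap X_\tau=X_{\sigma\cup\tau}$, the right side being empty if $\sigma\cup\tau$ is not a multicurve.

Write $\partial X(\Sigma)$ for the union of the $X_\sigma$ with $\sigma\neq\emptyset$, and call the remaining cells *primitive*. Every cell is then a product of primitive cells in the pieces of a unique multicurve. The complexes $\mathcal P(\Sigma)$ form a local family.

**Theorem 1.** *There is a local family $X$ such that, for every $\Sigma$, the complex $X(\Sigma)$ is contractible and has $\mathcal P(\Sigma)$ as its 2-skeleton. Moreover:*

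1. *The primitive cells of $X(\Sigma)$ have finite stabilizers in $\mathrm{Mod}(\Sigma)$ and fall into finitely many orbits.*
2. *Their dimensions lie between $d(\Sigma)$ and $2\xi(\Sigma)=6g-6+2n$.*
3. *The fixed set of every finite subgroup of $\mathrm{Mod}(\Sigma)$ is contractible.*

Thus $X(\Sigma)$ has finitely many orbits of cells, and the pieces supporting a $k$-cell satisfy $\sum d(\Sigma_i)\le k$. Both bounds in (2) are sharp, as we show after the proof. The cells above dimension two depend on choices and are not given as explicit polyhedra. Explicit relations of the next order are the subject of Theorem 2.

**Example.** The types with $d=1$ are $(0,4)$ and $(1,1)$, where $X(\Sigma)=\mathcal P(\Sigma)$ is the Farey triangulation. The types with $d=2$ are $(0,5)$ and $(1,2)$. These are the four supports occurring in [H]. For 3-cells one must add $(0,6)$, $(1,3)$, $(2,0)$ and $(2,1)$. For 4-cells one must add $(0,7)$, $(1,4)$ and $(2,2)$.

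**Proof of Theorem 1.** The plan is to glue Teichmüller space to $\partial X(\Sigma)$, which is known by induction, and then to trade the resulting cells of low dimension for cells of higher dimension. Some care is needed to do this equivariantly while keeping a CW structure. Hatcher's theorem is used only for types $(0,5)$ and $(1,2)$.

Write $G=\mathrm{Mod}(\Sigma)$, let $T(\Sigma)$ be Teichmüller space, and assume $\xi\ge1$. We use three known results.

(A) The complex $\mathcal C(\Sigma)$ is homotopy equivalent to a nontrivial wedge of spheres of dimension $d-1$. A torsion-free subgroup of finite index in $G$ is a duality group of dimension $2\xi-d$, with dualizing module $\widetilde H_{d-1}(\mathcal C(\Sigma))$ [Hr].

(B) A finite subgroup $K\subset G$ is realized by a group of isometries [K]. Let $\Sigma_K$ be the quotient surface with its branch points removed. Then $T(\Sigma)^K\cong T(\Sigma_K)$, and the normalizer $N(K)$ acts on this space through a homomorphism to $\mathrm{Mod}(\Sigma_K)$ with finite kernel and image of finite index [MH]. We denote the codimension of $T(\Sigma)^K$ by
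$$c(K)=2\xi(\Sigma)-2\xi(\Sigma_K).$$

(C) The space $T(\Sigma)$ is the interior of a manifold with corners $M$ on which $G$ acts smoothly, properly and cocompactly [Hv], [ACG, Ch. XV]. One can take $M$ to be the universal orbifold cover of the real oriented blow-up of $\overline{\mathcal M}_{g,n}$ along its boundary divisor. The open faces of $M$ are indexed by multicurves. The closure $F_\sigma$ of the face of $\sigma$ is the union of the faces of all $\tau\supset\sigma$. The open face of $\sigma$ is a principal $\mathbb R^\sigma$-bundle over the product $\prod T(\Sigma_i)$ of the Teichmüller spaces of the pieces, naturally with respect to the stabilizer of $\sigma$.

If a finite group $K$ preserves $\sigma$, its fixed set in $\prod T(\Sigma_i)$ is a product of Teichmüller spaces by (B), with one factor for each orbit of pieces. Its fixed set in the open face is an affine bundle over this product. An invariant inward-pointing vector field gives an equivariant collar of the boundary of $F_\sigma$, so $F_\sigma^K$ is contractible. This includes $F_\emptyset^K=M^K$.

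We give $M$ an invariant triangulation in which the faces and the fixed sets are subcomplexes and PL manifolds [Il]. (The corners can be dealt with by reflecting $M$ in its faces.) After subdividing, the stabilizer of each simplex fixes it pointwise.

**Lemma 1.** *For each finite $K\subset G$, the space $(\partial M)^K$ is $(d-c(K)-2)$-connected. It is nonempty if $c(K)<2\xi$.*

**Proof.** There is nothing to prove if $c(K)=2\xi$, so assume $\xi(\Sigma_K)\ge1$. Choose a torsion-free subgroup $\Gamma$ of finite index in $N(K)$. By (B) it embeds with finite index in $\mathrm{Mod}(\Sigma_K)$. It is also a subgroup of $G$, so comparing cohomological dimensions in (A) gives $2\xi(\Sigma_K)-d(\Sigma_K)\le 2\xi-d$. That is,
$$d(\Sigma_K)\ge d-c(K).$$
It now suffices to show $(\partial M)^K\simeq\mathcal C(\Sigma_K)$.

Let $M'$ be the manifold of (C) for $\Sigma_K$. The covering of $\partial M'$ by its closed faces of codimension one has nerve $\mathcal C(\Sigma_K)$, so $\partial M'\simeq \mathcal C(\Sigma_K)$. The manifolds $M^K$ and $M'$ have the same interior, and $\Gamma$ acts cocompactly on both. Hence in this interior we can nest invariant open collars $U_1\supset U_1'\supset U_2\supset U_2'$, belonging alternately to $M^K$ and $M'$, with $U_2\subset U_1$ and $U_2'\subset U_1'$ homotopy equivalences. Then $U_2\subset U_1'$ is a homotopy equivalence as well, so $(\partial M)^K\simeq\partial M'$. ∎

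Next we set up the trading of cells. For a finite group $H$, an *$H$-ball* is a PL ball $D$ with a PL action of $H$ such that, for each subgroup $K$, the set $D^K$ is a ball with boundary $(\partial D)^K$. A *$G$-complex* will mean a CW complex whose cells are permuted by $G$, such that each cell has a characteristic map from some $H$-ball, equivariant for an action of the stabilizer of the cell through $H$. The fixed set of a finite subgroup $K$ is then a CW complex with one cell $e^K$ for each $K$-invariant cell $e$. We call the $G$-complex *tame* if always
$$\dim e^K\ge\dim e-c(K).$$
For $H\subset G$ finite, an $H$-ball $D$ is *exact* if $\dim D^K=\dim D-c(K)$ for all $K\subset H$. To attach an orbit of such balls is to attach $G\times_HD$ along a $G$-map defined on $G\times_H\partial D$.

**Lemma 2.** *Let $A$ be a tame $G$-complex, and let $Y$ be obtained from $A$ by successively attaching finitely many orbits of exact balls of dimension at most $m$, in any order. Suppose that $q<m$ and that $(Y^K,A^K)$ is $(q-1-c(K))$-connected for every finite $K\subset G$. Then $Y$ is $G$-homotopy equivalent rel $A$ to a tame $G$-complex obtained from $A$ by attaching finitely many orbits of exact balls with dimensions between $q$ and $m$.*

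As usual, a pair is $j$-connected automatically when $j<0$.

**Proof.** We use the following fact, proved by deforming one orbit of simplices at a time, each simplex within the fixed set of its stabilizer.

($*$) Let $(Z,Z_0)$ be a finite simplicial $H$-pair and $(W,W_0)$ an $H$-pair such that $(W^K,W_0^K)$ is $(\dim Z^K)$-connected for all $K\subset H$. Then every $H$-map $(Z,Z_0)\to(W,W_0)$ is $H$-homotopic rel $Z_0$ to a map into $W_0$.

Suppose $W$ is a tame $G$-complex with $(k-1)$-skeleton $W_0$. The cells of $W^K-W_0^K$ have dimension at least $k-c(K)$. If $D$ is an exact $k$-ball, then $(\partial D)^K$ has dimension $k-1-c(K)$. By ($*$), any equivariant map $\partial D\to W$ can therefore be deformed equivariantly into $W_0$. Such a change of attaching map preserves the $G$-homotopy type rel $W$, and later attaching maps can be carried along by the equivalence. Doing this for each orbit in turn, we make $Y$ a tame $G$-complex without changing the list of balls.

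Now we apply Whitehead's trick [Co, §7]. Let $e$ be a cell of $Y-A$ of least dimension $k$, and suppose $k<q$. Its characteristic map is an $H$-map $(D,\partial D)\to(Y,A)$, and $\dim D^K=k-c(K)\le q-1-c(K)$. By ($*$) there is an $H$-homotopy $\Phi\colon D\times I\to Y$, fixed on $\partial D$, from this map to a map into $A$.

Attach an orbit of balls $D\times I$ to $Y$ by the restriction of $\Phi$ to the boundary, and call the new cell $e'$. Then attach an orbit of balls $D\times I\times I$, using $\Phi$ on $D\times I\times0$, the characteristic map of $e'$ on $D\times I\times1$, and projection followed by $\Phi$ on $\partial(D\times I)\times I$. The resulting space $Y'$ deformation retracts equivariantly to $Y$.

The subspace $A'=A\cup Ge\cup Ge'$ deformation retracts equivariantly to $A$, by pushing $D\times I$ away from its free face $D\times0$. If $r\colon A'\to A$ is the retraction, $A\cup_rY'$ is $G$-homotopy equivalent to $Y$ rel $A$. It is built from the same balls as $Y$, except that $D$ has been replaced by $D\times I\times I$. This ball is exact, of dimension $k+2\le q+1\le m$. We restore the CW structure as before and repeat. After finitely many steps no cells of dimension less than $q$ remain outside $A$. ∎

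We now construct $X(\Sigma)$ by induction on $\xi$, proving along with (1)–(3) that it is a tame $G$-complex. Contractibility is the case of the trivial subgroup in (3). It is enough to construct a $G$-complex for one surface of each type and transport it to the others.

For $\xi=1$ take the Farey triangulation. The group $G$ acts through $PSL_2(\mathbb Z)$ with finite kernel. A finite subgroup either acts trivially and has $c=0$, or fixes a single point and has $c=2$. So all the assertions hold.

For $\xi\ge2$, define $\partial X=\partial X(\Sigma)$ by gluing together the products $X_\sigma=\prod X(\Sigma_i)$ for $\sigma\ne\emptyset$, along the inclusions $X_\tau\subset X_\sigma$ for $\tau\supset\sigma$ supplied by induction. It has one cell for each nonempty multicurve and each choice of primitive cells in its pieces. Each $X_\sigma$ embeds in it, and (iii) holds.

Suppose the finite group $K$ preserves $\sigma\neq\emptyset$. Choose one piece $\Sigma_j$ from each $K$-orbit. Let $r_j$ be the size of the orbit and let $K_j\subset \mathrm{Mod}(\Sigma_j)$ be the image of the stabilizer of $\Sigma_j$. Then $X_\sigma^K\cong\prod_jX(\Sigma_j)^{K_j}$ is contractible. For a $K$-invariant product cell $e$ of $X_\sigma$ we likewise have $e^K\cong\prod_j e_j^{K_j}$, so by induction
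$$\dim e-\dim e^K=\sum_j\big(r_j\dim e_j-\dim e_j^{K_j}\big)\le\sum_j\big((r_j-1)\,2\xi(\Sigma_j)+c(K_j)\big).$$
The right side is the codimension of the fixed set of $K$ in $\prod T(\Sigma_i)$. To bound it, take a fixed point $x$ in the open face of $\sigma$. The tangent representation of $K$ at the image of $x$ in $\prod T(\Sigma_i)$ is a subquotient of $T_xM$. The fixed subspace of $T_xM$ has codimension $c(K)$, since $M^K$ is connected. So the right side is at most $c(K)$, and $\partial X$ is tame.

There is a $G$-map $f\colon\partial M\to\partial X$ with $f(F_\sigma)\subset X_\sigma$ for all $\sigma\neq\emptyset$. Indeed, a simplex whose interior lies in the open face of $\sigma$ has a finite stabilizer $H$ preserving $\sigma$, and a map of its boundary into the contractible space $X_\sigma^H$ extends over the simplex. In the same way, any such map already given on an invariant subcomplex can be extended.

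For finite $K$, the spaces $(\partial M)^K$ and $(\partial X)^K$ are covered by the subcomplexes $F_\sigma^K$ and $X_\sigma^K$, with $\sigma$ nonempty and $K$-invariant. Corresponding finite intersections are both empty or both contractible. Hence
$$f\colon(\partial M)^K\to(\partial X)^K\ \text{ is a homotopy equivalence.}$$

Suppose first that $\xi\ge3$, and set $B=\partial M$ and $A=\partial X$. Subdivide so that $B$ is a full subcomplex of $M$. Let $N$ be its closed simplicial neighborhood in the barycentric subdivision, so that $N$ deformation retracts equivariantly to $B$. Then $M$ is obtained from $N$ by attaching the dual cells $D(s)$ of the simplices $s$ disjoint from $B$, and there are finitely many orbits of these. If $K$ fixes $s$, then $D(s)^K$ is the dual cell of $s$ in the manifold $M^K$. Thus $D(s)$ is an exact ball, of dimension at most $2\xi$.

Form $Y$ by attaching $M$ to $A$ along the composite $N\to B\to A$. Since $N^K\to A^K$ is a homotopy equivalence, so is $M^K\to Y^K$, and therefore $Y^K$ is contractible. By Lemma 1 the pair $(Y^K,A^K)$ is $(d-1-c(K))$-connected. Lemma 2, with $q=d$ and $m=2\xi$, now produces the required complex $X(\Sigma)$. Since $d\ge3$, it has no primitive cells of dimension two or less.

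When $\xi=2$ we must arrange that the primitive 2-cells are exactly the pentagons or hexagons, so we first describe these. An *equator* of a punctured sphere is an embedded circle passing through all the punctures, taken up to isotopy. In type $(0,5)$ each curve surrounds a unique arc joining two punctures, and we identify the curve with this arc. The five sides of an equator $E$ form a 5-cycle $z_E$ in $\mathcal C(\Sigma)$, two sides being adjacent in $z_E$ when they have no common endpoint. The edges of $z_E$ are the vertices of a pentagon $\Pi_E$ of $\mathcal P(\Sigma)$. Every pentagon arises from exactly one equator, and the stabilizer of $E$ is dihedral of order ten.

In type $(1,2)$ a hexagon has the vertices
$$\{\alpha_1,\alpha_3\},\ \{\alpha_1,\varepsilon_3\},\ \{\alpha_2,\varepsilon_3\},\ \{\alpha_2,\varepsilon_2\},\ \{\alpha_2,\varepsilon_1\},\ \{\alpha_3,\varepsilon_1\}.$$
Here $\alpha_1$ and $\alpha_3$ are disjoint and each meets $\alpha_2$ once. The curves $\varepsilon_3$ and $\varepsilon_1$ bound neighborhoods of $\alpha_1\cup\alpha_2$ and $\alpha_2\cup\alpha_3$. In $\Sigma-\alpha_2$ they have slopes $\pm1$, and $\varepsilon_2$ has slope $0$ or $\infty$.

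The quotient of $\Sigma$ by the hyperelliptic involution exchanging the punctures is a sphere with five marked points, one of which, $p_0$, is the image of the punctures. This identifies the curve complexes and the Teichmüller spaces of types $(1,2)$ and $(0,5)$, and maps $G$ onto the stabilizer of $p_0$ with kernel of order two; see [L]. The 5-cycles $(\alpha_1,\varepsilon_3,\alpha_2,\varepsilon_1,\alpha_3)$ correspond to the cycles $z_E$. So there are two hexagons over each equator $E$, one for each choice of $\varepsilon_2$.

These two hexagons share four edges, and together with two triangles of $\mathcal P_{\alpha_2}$ they form a sphere, which we call a *pillow*. Fill each pillow with a 3-ball. The stabilizer of $E$ acts on the ball through a half-turn, exchanging the two hexagons and also the two triangles. Let $\Pi_E$ be an invariant disk midway between the hexagons. It is a pentagon whose sides are the four shared edges and an arc crossing the two triangles. The ball deformation retracts equivariantly to the union of $\Pi_E$ and the triangles.

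Now let $A$ be $\mathcal P(\Sigma)$ in type $(0,5)$, and $\mathcal P(\Sigma)$ with its pillows filled in type $(1,2)$. In both cases $A$ deformation retracts equivariantly to $\partial X\cup\bigcup_E\Pi_E$, and $\Pi_E$ has one side in $X_\gamma$ for each curve $\gamma$ of $z_E$. The complex $A$ is tame. Indeed, fixed sets in its cells have codimension at most two, $c(K)$ is even, and if $c(K)=0$ then $K$ acts trivially on $A$.

For both types we may use the manifold $M$ of type $(0,5)$, since with the action of $G$ just described it has the properties used in Lemma 1 and in the construction of $f$. The real locus $\overline{\mathcal M}_{0,5}(\mathbb R)$ is tiled by twelve pentagons [D]. In the blow-up these become disjoint, and they form the fixed set of complex conjugation. Their lifts to $M$ are disjoint pentagons $\Delta_E$, one for each equator. The interior of $\Delta_E$ consists of the conformal structures in which $E$ is a round circle, and $\Delta_E$ has one side in $F_\gamma$ for each $\gamma$ in $z_E$. If we choose the triangulation invariant under orientation-reversing mapping classes as well, then $B=\partial M\cup\bigcup_E\Delta_E$ is a subcomplex.

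Choose, equivariantly, homeomorphisms $\Delta_E\to\Pi_E$ matching corresponding sides, and extend over $\partial M$ as above. The resulting $G$-map $B\to A$ is a homotopy equivalence on the fixed set of each finite subgroup. Form $Y$ from this map exactly as before, so that every $Y^K$ is contractible.

We claim that $(Y^K,A^K)$ is $(2-c(K))$-connected. If $c(K)=0$, then $A^K=A$ is simply connected by [H]. If $c(K)=2$, then $A^K$ is nonempty by Lemma 1. If $c(K)=4$ there is nothing to check. Lemma 2 with $q=3$ and $m=4$ therefore gives a complex $X(\Sigma)$ obtained from $A$ by adding only 3-cells and 4-cells.

This completes the induction. The primitive cells of dimensions one and two, over all surfaces, are the Farey edges and triangles, the pentagons, and the hexagons. The only other 2-cells are products of two edges, and these are the squares. So the 2-skeleton of $X(\Sigma)$ is $\mathcal P(\Sigma)$. ∎

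No other choice of cells can improve the bounds in the theorem.

**Proposition.** *Let $Z$ be a local family, let $k\ge0$, and suppose $\xi(\Sigma)\ge1$.*

(a) *If all the complexes of $Z$ are $k$-connected and $d(\Sigma)\le k+1$, then $Z(\Sigma)$ has a primitive cell of dimension $d(\Sigma)$.*

(b) *If all the complexes of $Z$ are contractible and primitive cells have finite stabilizers, then $Z(\Sigma)$ has a primitive cell of dimension $2\xi(\Sigma)$.*

**Proof.** Write $Z$ for $Z(\Sigma)$. The covering of $\partial Z$ by the subcomplexes $Z_\gamma$, for single curves $\gamma$, has nerve $\mathcal C(\Sigma)$. In (a) its nonempty intersections are $k$-connected, so $H_i(\partial Z)\cong H_i(\mathcal C(\Sigma))$ naturally for $i\le k$. Thus $\widetilde H_{d-1}(\partial Z)\ne0$ while $\widetilde H_{d-1}(Z)=0$, and so $H_d(Z,\partial Z)\ne0$.

In (b) let $\Gamma\subset G$ be torsion-free of finite index. The cellular chains $C_*(Z,\partial Z)$ are free $\mathbb Z\Gamma$-modules, and their only homology is $\widetilde H_{d-1}(\mathcal C(\Sigma))$, in degree $d$. By (A),
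$$H_{2\xi}\big(C_*(Z,\partial Z)\otimes_\Gamma\mathbb Z\big)\cong H_{2\xi-d}\big(\Gamma;\widetilde H_{d-1}(\mathcal C(\Sigma))\big)\cong H^0(\Gamma;\mathbb Z)\neq0.$$
Hence $C_{2\xi}(Z,\partial Z)\ne0$. ∎

We turn to the explicit relations among relations. Since $\pi_2\mathcal P(\Sigma)=H_2(\mathcal P(\Sigma))$, they can be given as 2-cycles. Three constructions are needed to describe them.

A *wheel* in a surface of type $(0,5)$ is an embedded graph consisting of a circle through four punctures, the rim, and four spokes joining these to the fifth puncture, the hub. It contains four equators $E_1,\dots,E_4$, where $E_i$ replaces the $i$th rim edge by the two adjacent spokes. Orient them along the rim, and orient each $z_E$ by passing from a side to the next side but one. Then
$$z_{E_1}-z_{E_2}+z_{E_3}-z_{E_4}=0.$$
Indeed, an edge of $\mathcal C(\Sigma)$ joining opposite rim edges occurs with opposite orientations in two of the cycles, whose indices differ by two. An edge joining a rim edge to a spoke occurs with the same orientation in two consecutive cycles and in no others. This also shows that every linear relation among the four cycles is a multiple of the one displayed.

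Next let $\lambda\colon L\to\mathcal C(\Sigma)$ be a simplicial map from a triangulated 2-sphere. A *dual sphere* for $\lambda$ is a map $L\to\mathcal P(\Sigma)$ taking the dual cell of each simplex $s$ into $\mathcal P_{\lambda(s)}$. One is obtained by choosing pants decompositions, then paths, then disks, which is possible because every $\mathcal P_\sigma$ is simply connected. The choices will not matter.

Finally, let $\Sigma'$ have type $(0,5)$ or $(1,2)$, let $z=z_E$, and let $a$ be an arc in $\Sigma'$ with its ends at punctures. Draw the curves of $z$ with adjacent ones disjoint, crossing $a$ transversely in $k$ distinct points. Move a new puncture $p$ along $a$, using the motion to identify the surfaces $\Sigma'-p$ with a single surface $\Sigma$. This gives 5-cycles $z_0,\dots,z_k$ in $\mathcal C(\Sigma)$. At each step one curve is replaced by a disjoint curve, so consecutive cycles differ by two triangles. The cycles $z_0$ and $z_k$ are coned off by the curves enclosing $p$ together with the nearby end of $a$. The two cones and the $2k$ triangles form a sphere $L(z,a)$ with $k+7$ vertices, mapped simplicially to $\mathcal C(\Sigma)$.

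**Definition.** The *basic spheres* in $\mathcal P(\Sigma)$ are the following. Apart from (C), each lies in a piece of the indicated type, with a fixed pants decomposition outside that piece.

(C) The boundary of the product of an edge and a 2-cell supported in different pieces. This is a cube or a prism.

(0,5) The four pentagons of a wheel, together with four triangles, one in $\mathcal P_\gamma$ for each rim edge $\gamma$.

(1,2) A pillow. Also, for a wheel in the quotient sphere, the alternating sum of four hexagons, one over each $E_i$, completed to a cycle by triangles. The completion exists and is unique, as we shall see. There are two types of wheel, according to whether the hub is $p_0$.

(0,6) A dual sphere for $L(z_E,a)$, where $a$ is a side of $E$. Here $k=2$, and one can take the boundary of the associahedron, with six pentagons and three squares.

(1,3) Dual spheres for two spheres $L(z,a)$. Take $\Sigma'=\mathbb R^2/(2\mathbb Z\times\mathbb Z)$ punctured at the integer points, and let $z$ be determined by the curves $\alpha_1,\alpha_2,\alpha_3$ with equations $x=\frac12$, $y=\frac12$, $x=\frac32$. The arc $a$ is a horizontal unit segment ($k=3$) or a vertical unit segment ($k=5$).

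(2,0) A dual sphere for the nine-vertex sphere used in type $(0,6)$, transferred by the isomorphism of curve complexes coming from the hyperelliptic involution [L].

(2,1) A dual sphere for the same nine curves, drawn as geodesics, with a puncture placed in their complement.

The nine-vertex spheres are known to generate the homology of the corresponding curve complexes under the mapping class group [Br], [BBM]. The argument below recovers this.

**Theorem 2.** *For every $\Sigma$, the basic spheres generate $\pi_2\mathcal P(\Sigma)$. Attaching 3-cells along them therefore gives a 2-connected complex.*

**Proof.** We induct on $\xi$, the cases $\xi\le1$ being trivial. First we recall the effect of adding a puncture. Let $\Sigma=\Sigma'-p$, where $\Sigma'$ is already punctured and $\xi(\Sigma')\ge1$. Let $V$ be the set of curves enclosing $p$ and one other puncture. Forgetting $p$ on the remaining curves defines a simplicial map
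$$\mathcal C(\Sigma)\to\mathcal C(\Sigma')*V,$$
with $V$ discrete, and this map is a homotopy equivalence [Hr], [BBP]. The reason is that the full subcomplex on the curves outside $V$ maps to $\mathcal C(\Sigma')$ by a homotopy equivalence, no two curves of $V$ are adjacent, and the link of each maps isomorphically to $\mathcal C(\Sigma')$. Thus
$$\widetilde H_i(\mathcal C(\Sigma))\cong\widetilde H_{i-1}(\mathcal C(\Sigma'))\otimes\widetilde H_0(V).\tag{$**$}$$

Give $\Sigma'$ a complete hyperbolic metric of finite area, and fix a lift of $p$ to its universal cover. Lifting arcs which start at $p$ identifies $V$ with the set of cusps of the universal cover. A lift $\tilde a$ of an oriented arc of $\Sigma'$ then has a boundary $\partial\tilde a\in\widetilde H_0(V)$. If a system of arcs cuts $\Sigma'$ into ideal polygons, its lifts form a connected graph with vertex set $V$, so their boundaries generate $\widetilde H_0(V)$. By dragging $p$ we may place its lift anywhere in the universal cover, without affecting these identifications.

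When $\xi=2$, the complex $\partial\mathcal P$ is homotopy equivalent to the graph $\mathcal C(\Sigma)$, and there is an exact sequence
$$0\to H_2(\mathcal P)\to H_2(\mathcal P,\partial\mathcal P)\to H_1(\mathcal C(\Sigma))\to0.$$
The middle group is free on the pentagons or hexagons, and a cell belonging to the equator $E$ maps to $\pm z_E$. So the $z_E$ generate $H_1(\mathcal C(\Sigma))$, and a combination of pentagons or hexagons which maps to zero is completed to a cycle by triangles in exactly one way.

*Type $(0,5)$.* We must show that all relations among the $z_E$ follow from those given by wheels. Write $\Sigma=\Sigma'-p$ with $\Sigma'$ of type $(0,4)$, and let $\mathcal F=\mathcal P(\Sigma')$ be the Farey triangulation. The equators of $\Sigma'$ correspond to the edges $e$ of $\mathcal F$, the ends of $e$ being the two curves which separate a pair of opposite sides. The equator of $e$ lifts to a tiling of the universal cover by ideal squares. We regard this tiling as a contractible 2-complex $Q_e$ with vertex set $V$.

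An equator $E$ of $\Sigma$ is the same thing as an edge $e$ of $\mathcal F$ together with an edge $\tilde a$ of $Q_e$, on which the lift of $p$ is placed. The two sides of $E$ ending at $p$ are the ends of $\tilde a$. Of the other three sides, the outer two map to one end of $e$ and the middle one to the other end. So under ($**$), $z_E$ becomes $\pm\,\partial e\otimes\partial\tilde a$. With suitable orientations, the map whose kernel we want is therefore the composite
$$\bigoplus_e\,\mathbb Ze\otimes C_1(Q_e)\ \xrightarrow{\,1\otimes\partial\,}\ C_1(\mathcal F)\otimes\widetilde H_0(V)\ \xrightarrow{\,\partial\otimes1\,}\ \widetilde H_0(\mathcal C(\Sigma'))\otimes\widetilde H_0(V).$$

The first map is onto, and its kernel is generated by the boundaries of the squares of the complexes $Q_e$. If we place the lift of $p$ inside a square, the four sides of the square give the four equators of a wheel with hub $p$. So these are wheel relations.

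Since $\mathcal F$ is contractible, the kernel of the second map is generated by the groups $\partial t\otimes\widetilde H_0(V)$ for triangles $t$ of $\mathcal F$. The three equators of $t$ together form a tetrahedron whose six edges triangulate $\Sigma'$. It suffices to lift $\partial t\otimes\partial\tilde a$ to a wheel relation when $\tilde a$ is a lift of one of these edges.

Number the punctures so that $\tilde a$ lies over the edge $12$, and place the lift of $p$ in the adjacent triangle over $123$. The equators $1234$ and $1243$ contain the edge $12$, and for these we use $\tilde a$ itself. For the third equator $1324$ we use the other two sides of the triangle. We obtain a relation, with coefficients $\pm1$, among the equators
$$1p234,\qquad 1p243,\qquad 1p324,\qquad 13p24.$$
These are the four equators of the wheel with hub $3$ and rim $1p24$. By the uniqueness noted earlier, this is the wheel relation up to sign.

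*Type $(1,2)$.* Modulo pillows, the two hexagons over an equator become equal in $H_2(\mathcal P,\partial\mathcal P)$. The quotient is free on the equators, and the previous case applies.

*Surfaces with $\xi\ge3$.* Here $\mathcal P(\Sigma)$ is the 2-skeleton of the complex $\partial X$ from Theorem 1. The kernel of $H_2(\mathcal P)\to H_2(\partial X)$ is generated by boundaries of 3-cells of $\partial X$. Such a boundary either has type (C) or is a cycle in the pants complex of a single piece of smaller complexity. By induction it is a combination of basic spheres.

The covering by the contractible subcomplexes $X_\gamma$ gives $H_2(\partial X)\cong H_2(\mathcal C(\Sigma))$. A dual sphere for $\lambda\colon L\to\mathcal C(\Sigma)$ corresponds to $\lambda_*[L]$, because it carries the covering of $L$ by dual 2-cells into this covering and induces $\lambda$ on nerves. By (A), $H_2(\mathcal C(\Sigma))$ vanishes unless $d=3$. It remains to see that the listed spheres generate this group in the four cases with $d=3$.

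For $(0,6)$ and $(1,3)$ we use ($**$). The cycles $z=z_E$ generate $H_1(\mathcal C(\Sigma'))$. For each of them, the arcs $a$ allowed in the definition cut $\Sigma'$ into two ideal polygons. Hence the classes $z\otimes\partial\tilde a$ generate $H_2(\mathcal C(\Sigma))$. Form $L(z,a)$ by moving the lift of $p$ along $\tilde a$. In $\mathcal C(\Sigma')*V$ its $2k$ intermediate triangles degenerate, leaving the suspension of $z$ between the two ends of $\tilde a$. So $L(z,a)$ represents $\pm\,z\otimes\partial\tilde a$. Rotations of the equator show that there is one such sphere up to $G$ in type $(0,6)$. Translation by $(1,0)$ shows that the two listed spheres suffice in type $(1,3)$.

The case $(2,0)$ follows from the case $(0,6)$, since the curve complexes are isomorphic and the map of mapping class groups is onto. The case $(2,1)$ follows from the case $(2,0)$, since forgetting the puncture is a homotopy equivalence of curve complexes [Hr] and is again onto on mapping class groups. ∎
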